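\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}

\begin{document}

\title[Sign changes of the Liouville function on cubics]{Infinitely many sign changes of the Liouville function on cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Liouville function changes sign infinitely often on every reducible cubic and every non-square quadratic. The same holds for explicit infinite families of irreducible cubics, and for every cyclic cubic after a rescaling of the variable.
\end{abstract}
\maketitle

\section{Introduction}

Can the number of prime factors of $f(n)$ have the same parity for all large $n$? When $f$ is a constant times a square it certainly can, and no other polynomial is expected to behave in this way. In this paper we confirm that expectation for a wide class of cubics.

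Write $\Omega(n)$ for the number of primes dividing $n$, with multiplicity, and $\lambda(n)=(-1)^{\Omega(n)}$ for the Liouville function. We call a polynomial \emph{non-square} if it is not a constant multiple of the square of a polynomial. Sign changes always refer to $n=1,2,3,\dots$. The following problem is due to Cassaigne, Ferenczi, Mauduit, Rivat and S\'ark\"ozy \cite{C}.

\begin{conj}[Cassaigne et al.]\label{conj}
For every non-square $f\in\Z[x]$, the sequence $\lambda(f(n))$ has infinitely many sign changes.
\end{conj}

It would follow from a much stronger prediction of Chowla \cite{Ch}.

\begin{conj}[Chowla]
For every non-square $f\in\Z[x]$, we have $\sum_{n\le X}\lambda(f(n))=o(X)$.
\end{conj}

Various quadratics are treated in \cite{C} and by Borwein, Choi and Ganguli \cite{BCG}. Srinivasan \cite{S} used genus theory to prove Conjecture \ref{conj} for $x^2+d$, for every $d\ne0$. Ter\"av\"ainen \cite{T} proved it for polynomials that split over $\Q$, for products of integer shifts of $x^2+1$, and for the reducible cubics $x(x^2-Bx+C)$ with integers $B\ge0$ and $C$. His theorem on cubics does not cover, for instance, $x(2x^2+1)$ or $(3x+1)(x^2+1)$. Hajdu and Hajdu \cite{HH} studied a variant in which $n$ ranges over all rationals. We know of no irreducible polynomial of degree greater than two for which the conjecture has been proved.

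Our first theorem contains Srinivasan's theorem and settles the reducible cubics completely.

\begin{thm}\label{main}
Let $f\in\Z[x]$ be non-square of degree at most $3$, and suppose that $f$ is not an irreducible cubic. Then $\lambda(f(n))$ changes sign infinitely often. If $f$ is cubic, each sign occurs for $\gg_f\sqrt X$ integers $n\le X$, once $X$ is large.
\end{thm}

The second theorem concerns irreducible cubics. Let
$$F_a(x)=x^3-ax^2-(a+3)x-1$$
be the simplest cubics of Shanks \cite{Sh}.

\begin{thm}\label{irr}
Conjecture \ref{conj} holds for the following irreducible cubics.
\begin{enumerate}
\item The polynomial $x^3-kx^2-(2k+12)x-8$, for every odd $k\ge5$.
\item The polynomial $F_a$, for every integer $a\ge3$ such that $\lambda(F_a(-n))=-1$ for at least one integer $n\ge2$. These $a$ have logarithmic density one.
\item The polynomial $\ell^3f(x/\ell)$, where $f\in\Z[x]$ is any irreducible cubic with square discriminant and $\ell$ is any positive multiple of an integer $\ell_0(f)$.
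\end{enumerate}
\end{thm}

Since Theorem \ref{main} allows arbitrary coefficients, it applies in every arithmetic progression. This gives polynomials of any degree, extending \cite[Theorem 2.3]{T}.

\begin{cor}\label{shifts}
Let $f$ be as in Theorem \ref{main} and let $h_1<\dots<h_k$ be integers. Then Conjecture \ref{conj} holds for $f(x+h_1)\cdots f(x+h_k)$.
\end{cor}

For a reducible cubic we follow Ter\"av\"ainen in reducing to a split polynomial by quadratic substitutions. The difficulty is that all the arguments must be integers in one prescribed residue class. We overcome it by pairing two substitutions whose parameters have the same large denominator (Lemma \ref{param}). For a cyclic cubic, each root gives its own quadratic substitution, and hence a reflection symmetry of a sequence of signs. If $\lambda(f(n))$ were eventually constant, these symmetries would be incompatible.

The new content of the paper is in degree three. Quadratics have recently been studied analytically in \cite{GMPP}, and we claim no priority in degree two. Section 5 gives an independent proof for them, so that Theorem \ref{main} is proved in full.

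We fall short of the conjecture for all cubics. For a non-Galois cubic only one of the three reflections is defined over $\Q$. In particular the case $x^3+2$, which is \cite[Problem 3.2]{T}, remains open.

\section{Quadratic substitutions}

We extend $\lambda$ to $\Q^*$ by $\lambda(\pm a/b)=\lambda(a)\lambda(b)$. Multiplying $f$ by a non-zero rational does not affect any of our assertions. We quote two theorems.

\begin{lemma}[{\cite[Corollary 2.1]{T}}]\label{split}
If a non-square polynomial $P$ is a product of linear factors over $\Q$, then $\lambda(P(n))$ takes each sign for $\gg_P X$ integers $n\le X$, once $X$ is large.
\end{lemma}

\begin{lemma}[\cite{Tao}]\label{tao}
If $a_1,a_2,b_1,b_2$ are positive integers with $a_1b_2\ne a_2b_1$, then
$$\sum_{n\le X}\frac{\lambda(a_1n+b_1)\lambda(a_2n+b_2)}n=o(\log X).$$
\end{lemma}

The first identity below is classical; its case $h=1$ is used in \cite{BCG}.

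\begin{lemma}\label{quad}
Let $q(x)=x^2+Bx+C$, and for $h\ne0$ put $g_h(t)=t+q(t)/h$. Then
\begin{equation}\label{e1}
h^2q(g_h(t))=q(t)q(t+h).
\end{equation}
If moreover $h=Cs-B+1/s$, then
\begin{equation}\label{e2}
h\,g_h(t)=(t+Cs)(t+1/s).
\end{equation}
\end{lemma}

\begin{proof}
Expand $q(t+u)=q(t)+q'(t)u+u^2$ at $u=q(t)/h$ and at $u=h$ to get \eqref{e1}. For \eqref{e2}, note that $hg_h(t)=t^2+(B+h)t+C$.
\end{proof}

The analogue for cubics is of a type used by Schinzel; see the proof of \cite[Theorem 3.2]{BFMW}.

\begin{lemma}\label{cub}
Let $f,m\in\Q[x]$ be monic irreducible cubics and let $\alpha$ be a root of $m$. Suppose that $g(t)=At^2+Bt+C\in\Q[t]$, with $A\ne0$, and that $g(\alpha)$ is a root of $f$. Then
$$f(g(t))=-A^3m(t)\,m(r-t),\qquad r=-B/A.$$
\end{lemma}

\begin{proof}
Take norms from $\Q(\alpha)$ in $g(t)-g(\alpha)=-A(t-\alpha)(r-t-\alpha)$.
\end{proof}

\section{Construction of the four arguments}

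Fix $q(x)=x^2+Bx+C\in\Z[x]$ with $C\ne0$, and integers $M\ge1$ and $b$. Choose a multiple $z$ of $M$ with $|z|\ge2$ and $Cz>|B|+1$, and set
$$y=Cz^2-1,\qquad s=zy(y-1),\qquad s'=\frac{z(y-1)}y,$$
$$h=Cs-B+\frac1s,\qquad h'=Cs'-B+\frac1{s'}.$$
Note that $|y|\ge3$ and $M\mid s$.

\begin{lemma}\label{param}
The numbers $h$ and $h'$ are positive, and $k=h-h'$ is an integer divisible by $M$. The numbers $e=sh$ and $e'=sh'$ are integers congruent to $1$ modulo $s$. The polynomial $q$ has a root modulo $e$ and a root modulo $e'$.
\end{lemma}

\begin{proof}
Since $Cz^2=y+1$, we have
$$Cs'+\frac1{s'}=Cz-\frac{Cz}y+\frac y{z(y-1)}=Cz+\frac{y^2-(y+1)(y-1)}s=Cz+\frac1s.$$
Thus $h'=Cz-B+1/s>0$, and $k=C(s-z)$ is a positive multiple of $M$. Also
$$e=1+(Cs-B)s,\qquad e'=1+(Cz-B)s.$$
Finally $q(-Cs)=Ce$ and $q(-Cs')=Ce'/y^2$. Here $y$ is invertible modulo $e'$, because $y\mid s$.
\end{proof}

\begin{lemma}\label{crt}
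There is an integer $t_0$ such that every $t\equiv t_0\pmod{Mee'}$ satisfies
$$t\equiv b\pmod M,\qquad e\mid q(t),\qquad e'\mid q(t+k).$$
\end{lemma}

\begin{proof}
We have $e-e'=sk$ and $\gcd(ee',s)=1$. Hence $\gcd(e,e')\mid k$ and $\gcd(ee',M)=1$. Let $p\mid ee'$ be prime, with $p^i\,\|\,e$ and $p^j\,\|\,e'$.

If $i\ge j$, choose $t$ to be a root of $q$ modulo $p^i$. As $p^j\mid k$, the integer $t+k$ is then a root modulo $p^j$. If $i<j$, choose $t+k$ to be a root modulo $p^j$; as $p^i\mid k$, the integer $t$ is a root modulo $p^i$. The Chinese remainder theorem completes the proof.
\end{proof}

\begin{thm}\label{four}
Let $f(x)=xq(x)$. There are polynomials $n_1,\dots,n_4\in\Q[u]$, of degrees $1,1,2,2$ and with positive leading coefficients, whose values at integers are integers congruent to $b$ modulo $M$, and such that
$$f(n_1)f(n_2)f(n_3)f(n_4)=PR^2.$$
Here $P,R\in\Q[u]$, and $P$ is a non-square product of linear factors over $\Q$.
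\end{thm}

\begin{proof}
Put $t=t_0+M|ee'|u$ and
$$n_1=t,\qquad n_2=t+k,\qquad n_3=g_h(t),\qquad n_4=g_{h'}(t+k).$$
The leading coefficients are positive since $h,h'>0$. We have
$$n_3=t+s\,\frac{q(t)}e,\qquad n_4=t+k+s\,\frac{q(t+k)}{e'},$$
so the assertion about the values follows from Lemma \ref{crt}.

Because $t+k+h'=t+h$, identity \eqref{e1} gives
$$q(n_1)q(n_2)q(n_3)q(n_4)=\left(\frac{q(t)\,q(t+k)\,q(t+h)}{hh'}\right)^2.$$
It remains to examine $P=n_1n_2n_3n_4$. By \eqref{e2},
$$hh'P=t\,(t+k)\,(t+Cs)\left(t+\frac1s\right)(t+k+Cs')\left(t+k+\frac1{s'}\right).$$
The root $t=-1/s$ has denominator $|s|$. Each of the other five roots has denominator dividing $y$ or $z(y-1)$, and so smaller than $|s|$. Hence $P$ has a simple root and is non-square.
\end{proof}

\section{Sign changes on cubics}

\begin{proof}[Proof of Theorem \ref{main} for cubics]
By Lemma \ref{split} we may assume that $f(x)=c(x-r)q_0(x)$, with $c,r\in\Q$ and $q_0\in\Q[x]$ a monic irreducible quadratic. Choose $M\ge1$ such that $Mr\in\Z$ and $q(x)=M^2q_0(r+x/M)\in\Z[x]$. Then $q$ is monic and $q(0)\neq0$. With $n'=M(n-r)$ we have $f(n)=cM^{-3}n'q(n')$. It therefore suffices to treat $n'q(n')$ on the class $n'\equiv b\pmod M$, where $b=-Mr$.

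Apply Theorem \ref{four}. By Lemma \ref{split} there are $\gg U$ large integers $u\le U$ with $\lambda(P(u))=-1$. For each of them the four signs $\lambda(n_iq(n_i))$ have product $-1$, so both signs appear among them. The integers $n_i(u)$ are positive and $O(U^2)$, and any one integer arises from at most six pairs $(i,u)$. The bound $\gg\sqrt X$ follows.
\end{proof}

We turn to the polynomials $F_a$, allowing $a$ to be a half-integer. Let $2a\in\Z$ and $a\ge5/2$. A rational root of $F_a$ would be one of $\pm1,\pm2,\pm1/2$. But $F_a(-1)=1$, $8F_a(1/2)=-(6a+19)$, and
\begin{equation}\label{values}
\begin{gathered}
F_a(1)=F_a(-2)=-8F_a(-1/2)=-(2a+3),\\
F_a(2)=8F_a(-3/2)=1-6a.
\end{gathered}
\end{equation}
So $F_a$ is irreducible. If $\theta$ is one root, the other two are $-1/(1+\theta)=G(\theta)$ and $-1-1/\theta=H(\theta)$, where
$$G(x)=x(x-a)-x-2,\qquad H(x)=a+2-x(x-a).$$
Put $\psi(x)=\lambda(F_a(x))$. By Lemma \ref{cub}, for all $x\in\Q$,
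\begin{align}
\psi(x)&=\psi(a+1-x)\,\psi(G(x)),\label{rG}\\
\psi(x)&=\psi(a-x)\,\psi(H(x)).\label{rH}
\end{align}
Let $\Lambda=\Z$ if $a\in\Z$, and $\Lambda=\frac12\Z$ otherwise. For $x\in\Lambda$, one of $x$ and $x-a$ is an integer. Hence $G$ and $H$ map $\Lambda$ into itself.

\begin{lemma}\label{descent}
Suppose that $\psi$ is constant on the large positive elements of $\Lambda$. Then $\psi=1$ on
$$O=\{x\in\Lambda:\ x\le-3/2\ \text{ or }\ x\ge a+3/2\}.$$
\end{lemma}

\begin{proof}
Taking $x$ large and positive in \eqref{rG} shows that $\psi=1$ on the large negative elements of $\Lambda$. Then \eqref{rH} shows the same for the large positive elements. If the lemma is false, we can therefore choose $z\in O$ with $\psi(z)=-1$ as far as possible from $c=(2a+1)/4$.

Suppose that $z\ge a+3/2$. Then $z(z-a-1)\ge2$, which gives $H(z)\le a-z\le-3/2$. Both $H(z)$ and $a-z$ lie in $O$, at distance at least $|z-c|+1/2$ from $c$. So \eqref{rH} yields $\psi(z)=1$, a contradiction.

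Suppose that $z\le-3/2$. Then $z^2-3+a(-z-1)>0$, which gives $G(z)>a+1-z>a+3/2$. Both $G(z)$ and $a+1-z$ lie in $O$, again at distance at least $|z-c|+1/2$ from $c$. Now \eqref{rG} yields the contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irr}]
(1) The polynomial is $8F_a(x/2)$ with $a=k/2$, so $\Lambda=\frac12\Z$. If the assertion fails, Lemma \ref{descent} gives $\psi(-2)=\psi(-3/2)=1$. By \eqref{values}, we get $\psi(1)=1$ and $\psi(2)=\lambda(8)=-1$. On the other hand, $H(1)=2a+1$ and $G(2)=-2a$ lie in $O$. Using \eqref{rH} at $x=1$ and \eqref{rG} at $x=2$, we obtain $\psi(1)=\psi(a-1)=\psi(2)$, a contradiction.

(2) The first statement is immediate from Lemma \ref{descent}. For the second, regard
$$-F_a(-n)=n(n-1)a+n^3-3n+1\qquad(n\ge2)$$
as linear polynomials in $a$. No two are proportional, since the ratio of the coefficients is $n+1-1/n-1/(n-1)$, which increases with $n$. By Lemma \ref{tao}, the logarithmic mean over $a$ of
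$$\Bigl(\frac1J\sum_{n=2}^{J+1}\lambda(F_a(-n))\Bigr)^2$$
is $1/J$. This expression equals $1$ at every exceptional $a$. So the exceptional set has upper logarithmic density at most $1/J$, for every $J$.

(3) Scale $f$ to be monic in $\Q[x]$, and now put $\psi(x)=\lambda(f(x))$. By a \emph{lattice} we mean a set $\frac1\ell\Z$. If one value of $\ell$ works, so do its multiples. Suppose that none works. Then there is a sign $v$ such that $\psi=v$ on all sufficiently large positive elements of each lattice.

The roots $\theta_1,\theta_2,\theta_3$ of $f$ lie in one cubic field. No root is a rational affine function of another. Indeed, if $\tau$ is the mean of the roots, such a relation reads $\theta_j-\tau=u(\theta_i-\tau)$, and taking norms gives $u=1$.

\begin{claim}
We also have $\psi=v$ on all sufficiently large negative elements of each lattice.
\end{claim}

Write $\theta_2=g(\theta_1)$ and $\theta_3=\tilde g(\theta_1)$, with $g,\tilde g\in\Q[t]$ of degree two. The polynomial $t+g+\tilde g$ takes a rational value at $\theta_1$, so it is constant. We may thus assume that $g$ and $\tilde g$ have leading coefficients $E>0$ and $-E$. Lemma \ref{cub} gives rationals $r,\tilde r$ with
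$$\psi(g(x))=\lambda(E)\psi(x)\psi(r-x),\qquad \psi(\tilde g(x))=\lambda(E)\psi(x)\psi(\tilde r-x).$$
Let $x\to+\infty$ in a lattice. The first relation shows that $\psi=\lambda(E)$ on the large negative elements of every lattice. The second then gives $\lambda(E)=v$, proving the claim.

Now let $\alpha=2\theta_1-\theta_2$. It is irrational; let $m$ be its minimal polynomial. Write $\theta_j=g_j(\alpha)$ with $g_j\in\Q[t]$ of degree at most two. Then $2g_1-g_2=t$, and $g_1+g_2+g_3$ is constant. Up to constant terms,
$$g_1=At^2+Bt,\quad g_2=2At^2+(2B-1)t,\quad g_3=-3At^2+(1-3B)t.$$
Here $A\ne0$, as otherwise $\theta_2$ would be an affine function of $\theta_1$. Let $A_j$ be the leading coefficient of $g_j$, and let $r_j$ be the number attached to $g_j$ in Lemma \ref{cub}. With $\varepsilon=1/(6A)$ we have
$$r_2-r_3=\varepsilon,\qquad r_2-r_1=3\varepsilon.$$
Put $\sigma(t)=\lambda(m(t))$. By Lemma \ref{cub} and the claim,
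$$\sigma(r_j-t)=v\,\lambda(A_j)\,\sigma(t)$$
for all $t$ in any fixed lattice with $|t|$ large. Composing two of these reflections gives $\sigma(t+r_2-r_j)=\lambda(A_2A_j)\sigma(t)$. For $j=3$ and $j=1$ this reads
$$\sigma(t+\varepsilon)=\lambda(6)\sigma(t)=\sigma(t),\qquad \sigma(t+3\varepsilon)=\lambda(2)\sigma(t)=-\sigma(t).$$
These two relations contradict each other.
\end{proof}

\section{Sign changes on quadratics}

By Lemma \ref{split}, the only case of Theorem \ref{main} left is an irreducible $f=ax^2+bx+c_0$ with $a>0$. Let $D$ be its discriminant and put $q(x)=x^2-D$, so that $4af(n)=q(2an+b)$. Let $M=8a|D|$. The Kronecker symbol $\chi=\left(\frac{4D}\cdot\right)$ is a character modulo $M$. We assume throughout this section, for a contradiction, that
\begin{equation}\label{hyp}
\lambda(q(n))\ \text{ is constant for all large } n\equiv b\pmod M.
\end{equation}

We first pass to rational arguments. The use of many identities to strengthen a sieve bound is in the spirit of Vaughan \cite{V}.

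\begin{lemma}\label{sieve}
Fix a positive multiple $c$ of $M$, and $K>0$. The number of positive $m\le X$ with $\gcd(m,c)=1$, $\chi(m)=1$ and $\lambda(m^2-Dc^2)=-1$ is $O(X/\log^KX)$.
\end{lemma}

\begin{proof}
We begin with a criterion. Fix a positive multiple $j$ of $M$, and let $w$ be large and coprime to $j$. Suppose that $w^2-Dj^2$ has a prime factor $p\le w/2$ with $p\equiv w-bj\pmod{Mj}$. Then $\lambda(w^2-Dj^2)=1$.

To see this, put $t=(w-p)/j$ and $h=p/j$. Then $t$ is a large integer, $t\equiv b\pmod M$, and $p\mid q(t)$. So $g_h(t)=t+jq(t)/p$ is also a large integer congruent to $b$. By \eqref{e1} and \eqref{hyp}, $\lambda(q(w/j))=\lambda(q(t+h))=1$.

For $1\le i\le I$, set
$$j_i=c^2i,\qquad w_i=cim+1,\qquad w_i'=m+ci(m^2-Dc^2),$$
and $N_i(m)=w_i^2-Dj_i^2$. Identity \eqref{e1}, with $t=m/c$ and $h=1/j_i$, becomes
\begin{equation}\label{e3}
w_i'^{\,2}-Dc^2=(m^2-Dc^2)N_i(m).
\end{equation}
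Restrict $m$ to $(X,2X]$ and to one class modulo $Mc^2I!$. This fixes the classes $w_i-bj_i \bmod Mj_i$ and $w_i'-bc\bmod Mc$. Both are reduced, and $\chi=1$ on both. Suppose that $N_i(m)$ has a prime factor $p\le\sqrt X$ in each of them. The criterion, applied to $(w_i,j_i)$ and $(w_i',c)$, and \eqref{e3} then give $\lambda(m^2-Dc^2)=1$.

So for an exceptional $m$ and each $i$, one of the two classes, say $\mathcal P_i$, contains no prime factor $p\le\sqrt X$ of $N_i(m)$. Fix one of the $2^I$ choices of these classes. The polynomial $N_i$ has two roots modulo each large prime in $\mathcal P_i$. Its complex roots are $-1/(ci)\pm c\sqrt D$, so distinct $N_i$ have no common root modulo a large prime. The upper bound sieve \cite[Theorem 2.2]{HR} and Mertens' theorem in progressions bound the number of such $m$ by
$$\ll X\prod_{i\le I}\ \prod_{p\in\mathcal P_i,\ p\le\sqrt X}\Bigl(1-\frac1p\Bigr)\ll X(\log X)^{-\sum_{i\le I}1/(Mc^2i)}.$$
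Take $I$ large and sum over dyadic ranges.
\end{proof}

For $\alpha=x+y\sqrt D\in\Z[\sqrt D]$, write $x(\alpha)=x$, $N\alpha=x^2-Dy^2$ and $\phi(\alpha)=\lambda(N\alpha)$. We call $y/x$ the \emph{slope} of $\alpha$. For $\beta=x'+y'\sqrt D$, put $[\alpha,\beta]=xy'-x'y$.

Let $\A$ be the set of $\alpha\equiv1\pmod M$ such that $\chi(p)=1$ for all primes $p\mid N\alpha$. It is closed under multiplication and conjugation, and it contains every $\alpha\equiv1\pmod M$ with $\gcd(x,y)=1$. Let $\eta=1/(2|D|)$, and let $\A_0$ consist of the elements of $\A$ with $x>0$ and slope in $[-\eta,\eta]$. We say that $\alpha\in\A_0$ is \emph{$T$-bad} if there is $\beta\in\A_0$ with
$$x(\beta)\le Tx(\alpha),\qquad |[\alpha,\beta]|\le T,\qquad \phi(\beta)\ne\phi(\alpha).$$

\begin{lemma}\label{bad}
For fixed $T$ and $K$, the number of $T$-bad $\alpha$ with $x(\alpha)\le Y$ is $O(Y^2/\log^KY)$.
\end{lemma}

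\begin{proof}
Put $\gamma=\bar\alpha\beta=m+c\sqrt D\in\A$. Then $\phi(\gamma)=-1$, $0<|c|\le T$ and $0<m\le2TY^2$. The integer $\delta=\gcd(m,c)$ divides $N\gamma$, so $\chi(\delta)=1$. Hence $\chi(m/\delta)=1$ and $M\mid c/\delta$. By Lemma \ref{sieve}, the number of possible $\gamma$ is $O(Y^2/\log^{K'}Y)$ for every $K'$.

In the ring of integers of $\Q(\sqrt D)$, the ideal $(\gamma)$ has at most $\tau(N\gamma)^2$ divisors, where $\tau$ is the divisor function. Each has $O(1)$ generators with slope in $[-\eta,\eta]$. So each $\gamma$ comes from $O(\tau(N\gamma)^2)$ elements $\alpha$. The lemma follows from the Cauchy--Schwarz inequality and van der Corput's bound \cite{vdC}
\[
\sum_{m\le X}\tau(m^2-Dc^2)^4\ll X(\log X)^{O(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for quadratics]
Identify a reduced fraction $y/x$, $x>0$, with $x+y\sqrt D$. Let $I\subset[-\eta,\eta]$ be an interval between consecutive Farey fractions $u<u'$ of order $Y\ge1/\eta$. Then $[u,u']=1$, and $I$ has length $1/(x(u)x(u'))$. The larger of the two denominators, $Q(I)$, lies in $(Y/2,Y]$.

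Since $u,u'$ is a basis of $\Z[\sqrt D]$, there are coprime integers $1\le i,i'\le L$, with $L$ depending only on $M$, such that
$$\alpha_I=iu+i'u'\equiv1\pmod M.$$
Fix such a choice for each $I$. Then $\alpha_I\in\A_0$, its slope lies in $I$, and $Q(I)\le x(\alpha_I)\le2LQ(I)$. The conditions $[u,\alpha_I]=i'$ and $0<x(u)<x(\alpha_I)$ determine $u$. So each $\alpha$ equals $\alpha_I$ for at most $L^2$ intervals.

For fixed $T$, consider the union of those intervals $I$, of any order, that have $Y/2<Q(I)\le Y$ and either a denominator at most $Y/V$ or a $T$-bad $\alpha_I$. Its measure is
\begin{equation}\label{meas}
O\bigl(1/V+V/\log^4Y\bigr).
\end{equation}
Indeed, an interval of the first kind lies within $2/(xY)$ of a fraction with denominator $x\le Y/V$. The remaining intervals have length at most $2V/Y^2$ and are counted by Lemma \ref{bad}.

For irrational $\xi\in[-\eta,\eta]$, let $I_Y(\xi)$ be the interval of order $Y$ containing $\xi$, and put $\Phi_Y(\xi)=\phi(\alpha_{I_Y(\xi)})$.

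\begin{claim}
The functions $\Phi_Y$ converge almost everywhere to a function $\Phi$ with values $\pm1$.
\end{claim}

If $J=I_{Y+1}(\xi)$ differs from $I=I_Y(\xi)$, it arises by replacing one endpoint of $I$ by $u+u'$. So $|[\alpha_J,\alpha_I]|\le2L^2$ and $x(\alpha_I)\le2Lx(\alpha_J)$. A change of sign therefore forces $\alpha_J$ to be $2L^2$-bad. Apply \eqref{meas} with $Y=2^k$ and $V=k^2$. The resulting measures $O(k^{-2})$ are summable, and the Borel--Cantelli lemma proves the claim.

Let $\pi\in\A_0$ have sufficiently small slope $\rho$. Multiplication by $\pi$ acts on slopes by $\xi\mapsto\xi^\pi=(\xi+\rho)/(1+D\rho\xi)$. This maps $[-\eta/2,\eta/2]$ diffeomorphically into $(-\eta,\eta)$.

\begin{claim}
For almost all $\xi\in[-\eta/2,\eta/2]$, we have $\Phi(\xi^\pi)=\phi(\pi)\Phi(\xi)$.
\end{claim}

Fix $V$, let $Y$ be large, and put $I=I_Y(\xi)$ and $J=I_Y(\xi^\pi)$. If all four denominators exceed $Y/V$, then both intervals have length $O(V/Y^2)$. In that case $\pi\alpha_I\in\A_0$, $x(\pi\alpha_I)\ll_\pi x(\alpha_J)$ and $[\alpha_J,\pi\alpha_I]\ll_\pi V$. Hence $\phi(\alpha_J)=\phi(\pi)\phi(\alpha_I)$ unless $\alpha_J$ is $T$-bad, where $T=T(\pi,V)$. The estimates leading to \eqref{meas} show that $\Phi_Y(\xi^\pi)=\phi(\pi)\Phi_Y(\xi)$ outside a set of measure $O(1/V)+o(1)$, with the first constant independent of $V$. Let $Y\to\infty$ and then $V\to\infty$. This proves the claim.

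Every ray class of $\Q(\sqrt D)$ contains prime ideals of degree one \cite[Chapter VII, \S13]{N}. So there is $\pi_0\in\A$ of prime norm, totally positive if $D>0$. The construction of $\alpha_I$ works in any Farey interval, so the slopes of the elements $\beta\in\A$ with $x(\beta)>0$ are dense in $\mathbb R$. In the plane $\mathbb R[X]/(X^2-D)$, the square of $\bar\pi_0+\sqrt{N\pi_0}$ is a positive multiple of $\bar\pi_0$. Choosing $\beta$ close to this element in direction, we obtain $\pi=\pi_0\beta^2\in\A_0$ with arbitrarily small slope and $\phi(\pi)=-1$.

For these $\pi$ we have $\Phi(\xi^\pi)=-\Phi(\xi)$ almost everywhere. But as the slope of $\pi$ tends to $0$, the function $\Phi(\xi^\pi)$ tends to $\Phi(\xi)$ in $L^1[-\eta/2,\eta/2]$, as one sees by approximating $\Phi$ with continuous functions. This is impossible, so \eqref{hyp} is false.
\end{proof}

\begin{proof}[Proof of Corollary \ref{shifts}]
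We use the recurrence argument of \cite{C} and \cite{T}. Suppose that $\prod_i\lambda(f(n+h_i))$ is eventually constant. Then each large term of the sequence $\lambda(f(n))$ is a fixed function of the preceding $h_k-h_1$ terms. The sequence is therefore eventually periodic, with period $T$ say. Thus $\lambda(f(Tn))$ is eventually constant, contrary to Theorem \ref{main} for $f(Tx)$.
\end{proof}

\begin{thebibliography}{CFMRS00}

\bibitem[BFMW20]{BFMW} J. W. Bober, D. Fretwell, G. Martin and T. D. Wooley, \textit{Smooth values of polynomials}, J. Aust. Math. Soc. \textbf{108} (2020), 245--261.

\bibitem[BCG13]{BCG} P. Borwein, S. K. K. Choi and H. Ganguli, \textit{Sign changes of the Liouville function on quadratics}, Canad. Math. Bull. \textbf{56} (2013), 251--257.

\bibitem[CFMRS00]{C} J. Cassaigne, S. Ferenczi, C. Mauduit, J. Rivat and A. S\'ark\"ozy, \textit{On finite pseudorandom binary sequences IV: The Liouville function, II}, Acta Arith. \textbf{95} (2000), 343--359.

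\bibitem[C65]{Ch} S. Chowla, \textit{The Riemann hypothesis and Hilbert's tenth problem}, Gordon and Breach, New York, 1965.

\bibitem[vdC39]{vdC} J. G. van der Corput, \textit{Une in\'egalit\'e relative au nombre des diviseurs}, Nederl. Akad. Wetensch. Proc. \textbf{42} (1939), 547--553.

\bibitem[GMPP26]{GMPP} L. Grimmelt, J. Merikoski, M. Pandey and A. Pascadi, \textit{Primes and the M\"obius function over quadratic polynomials}, arXiv:2610.41356.

\bibitem[HH21]{HH} G. Hajdu and L. Hajdu, \textit{On the Liouville function on rational polynomial values}, Acta Arith. \textbf{201} (2021), 119--130.

\bibitem[HR74]{HR} H. Halberstam and H.-E. Richert, \textit{Sieve methods}, Academic Press, 1974.

\bibitem[N99]{N} J. Neukirch, \textit{Algebraic number theory}, Springer-Verlag, 1999.

\bibitem[Sh74]{Sh} D. Shanks, \textit{The simplest cubic fields}, Math. Comp. \textbf{28} (1974), 1137--1152.

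\bibitem[S21]{S} A. Srinivasan, \textit{Infinitely many sign changes of the Liouville function on $x^2+d$}, arXiv:2104.15004.

\bibitem[Ta16]{Tao} T. Tao, \textit{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi \textbf{4} (2016), e8.

\bibitem[Te24]{T} J. Ter\"av\"ainen, \textit{On the Liouville function at polynomial arguments}, Amer. J. Math. \textbf{146} (2024); arXiv:2010.07924.

\bibitem[V70]{V} R. C. Vaughan, \textit{On a problem of Erd\H os, Straus and Schinzel}, Mathematika \textbf{17} (1970), 193--198.

\end{thebibliography}
\end{document}
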